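\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Real polynomials, sign vectors, cube complexes]
{Real polynomials, sign vectors, Artin groups, and cube complexes}
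\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev asked whether the real monic polynomials of degree $d$ that have
neither a real triple root nor a pair of conjugate double roots form a
$K(\pi,1)$ space. We show that they do, for all $d$. The corresponding
statement is proved for every real form of the orbit space of every finite
Coxeter group.

The proof uses complex sign vectors, extended across the hyperplanes and
lifted to intervals in the Artin group. They lead to a nonpositively curved
cube complex that has the homotopy type of a covering of the space in question.
\end{abstract}

\maketitle

\noindent{\bf Contents}
\begin{enumerate}
\item[1.] Introduction
\item[2.] Reflection arrangements
\begin{itemize}
\item[2.1] Basics
\item[2.2] The Artin group
\item[2.3] Real forms
\end{itemize}
\item[3.] Sign vectors across the mirrors
\begin{itemize}
\item[3.1] Phases
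\item[3.2] Intervals
\item[3.3] Braid reflections
\end{itemize}
\item[4.] Asphericity
\begin{itemize}
\item[4.1] Real strata
\item[4.2] The cube complex
\item[4.3] Gluing the strata
\item[4.4] Groups and polynomials
\end{itemize}
\item[5.] Appendix
\begin{itemize}
\item[5.1] Topological tools
\item[5.2] Lattices with an involution
\item[5.3] Commuting braid reflections
\end{itemize}
\end{enumerate}

\section{Introduction}

Let the coefficients of a real monic polynomial of degree $d$ move along a
generic path, and watch the roots. Most of the time they are distinct. Now and
then two real roots meet and leave the real line as a conjugate pair, or such
a pair comes back. Nothing worse happens, since a real root of multiplicity
at least three costs two conditions, and so does a non-real multiple root.
The polynomials with one of these two defects make up what Vassiliev
\cite{Va1,Va2} calls the {\em essential ramification set}. We write
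$\PP_d\subseteq\R^d$ for its complement.

Two close relatives of $\PP_d$ are known to be $K(\pi,1)$ spaces, that is,
connected spaces with contractible universal cover. One is the space of complex
monic polynomials with distinct roots \cite{FN}. Deligne \cite{De} extended
this fact from the symmetric group to all finite Coxeter groups. The other is
the space of $d$-tuples of real numbers no three of which are equal. This is
due to Khovanov \cite{Kh}, and it too holds for all finite Coxeter groups, by
work of Davis, Januszkiewicz and Scott \cite{DJS}.

In $\PP_d$ the two situations are mixed. The non-real roots braid, the real
roots avoid triple collisions, and roots pass from one kind to the other.
Vassiliev \cite[Problem 3]{Va2} posed the question: {\em is $\PP_d$ a
$K(\pi,1)$ space?} He had computed the homology groups of $\PP_d$, and had
described its topology completely for $d\le5$, in \cite{Va1}. We know of no
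earlier answer for any $d\ge6$. More is known about spaces defined by
conditions on the real roots alone, see \cite{Ar,KSW}, but these behave
differently. For instance, if only real triple roots are forbidden and $d\ge6$,
then the fundamental group is $\Z$ and the second cohomology group is nonzero
\cite{Ar}. So that space is not a $K(\pi,1)$.

We answer the question as follows.
\begin{quote}
{\em The space $\PP_d$ is a $K(\pi,1)$ for every $d$. So is its analogue for
every finite Coxeter group and every real form of its orbit space.}
\end{quote}
The analogue is defined in Section \ref{s:forms}, and the precise statement is
Theorem \ref{main}. It also follows that $\pi_1(\PP_d)$ is torsion-free and
acts cocompactly on a CAT(0) cube complex, with braid groups as stabilizers.
\smallskip

Our point of departure is Bj\"orner's paper \cite{Bj} on random walks. There,
building on \cite{BZ}, a complex arrangement is replaced by its system of
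complex sign vectors. This system covers the hyperplanes as well as their
complement. For a complexified real arrangement its members are intervals,
and they are handled by means of the composition of real sign vectors. The same
paper shows how erasing the forbidden cells and dualizing turns Khovanov's
space into a cubical complex.

A model that includes the hyperplanes is just what $\PP_d$ calls for, since
$\PP_d$ crosses the discriminant. We extend the sign vectors across the
permitted part of the discriminant and lift them to the universal cover, where
they become intervals in the Artin group. Complex conjugation turns these
intervals upside down. A lattice-theoretic argument shows that the symmetric
intervals belonging to a given stratum form a contractible poset. Each lifted
stratum can therefore be replaced by one dual cell. These cells are cubes, and
they satisfy Gromov's link condition.

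Several other ideas are borrowed. The open sets of Section \ref{s:intervals}
are of the kind used by Salvetti \cite{Sa} and Paris \cite{Pa}. Deriving
contractibility from the lattice property of an Artin group goes back to
Deligne \cite{De}; see \cite{Be,HH} for later geometric versions. Gromov's
condition was applied to Khovanov's spaces in \cite{DJS}. Describing a real
orbit space by involutions is an idea of Looijenga \cite{Lo}, and Allcock,
Carlson and Toledo \cite{ACT} glue fixed sets of antiholomorphic involutions
along discriminant walls in their study of real cubic surfaces.

Sections 2 and 3 set up the geometry, and Section 4 contains the proof. The
standard tools, and two arguments that involve only lattices, are collected in
the Appendix. Throughout, contractible spaces are nonempty, and a poset is
called contractible if its order complex is.

\section{Reflection arrangements}

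This section fixes notation, recalls what is needed about Artin groups, and
defines the spaces to be studied.

\subsection{Basics}\label{s:basics}

Let $W$ be a finite group generated by reflections of an $n$-dimensional
Euclidean space $E$. The reflecting hyperplanes are called {\em mirrors}.
Their unit normal vectors form the set $\Phi$ of {\em roots}. We regard a root
also as a linear form on $E$ and on $V=E\oplus iE$, and we use the same name
for a mirror and its complexification. Let $M$ be the complement of the mirrors
in $V$. The stabilizer $W_z$ of a point $z\in V$ is generated by the
reflections in the mirrors through $z$.

The mirrors cut $E$ into open simplicial cones, the {\em chambers}. A chamber
lies {\em between} the chambers $C$ and $D$ if every root that is positive on
both $C$ and $D$ is positive on it. Equivalently, it belongs to a minimal
gallery from $C$ to $D$.

A point $x\in E$ has the {\em sign vector}
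$X=(\operatorname{sign}\be(x))_{\be\in\Phi}$. The {\em composition} $X\circ Y$
agrees with $X$ where $X$ is nonzero, and with $Y$ elsewhere. If $Y$ is the sign
vector of $y$, then $X\circ Y$ is that of $x+\ep y$ for small $\ep>0$.

The {\em complex sign vector} of $z=x+iy$ records, for each root $\be$, the sign
of $\be(x)$ and, if this is zero, also the sign of $\be(y)$. (This is the
definition of \cite{Bj,BZ} with the real and imaginary parts interchanged.) It
carries the same information as the pair
\begin{equation}\label{pair}
\bigl(X\circ Y,\ X\circ(-Y)\bigr).
\end{equation}
If $z\in M$, then both entries are sign vectors of chambers. Note that complex
conjugation exchanges them.

\subsection{The Artin group}\label{s:artin}

Fix a base chamber. Let $A$ be the Artin group of $W$. It has one generator
$s\in S$ for each wall of the base chamber, and is defined by the braid
relations. Write $g\le h$ if $g^{-1}h$ is a product of elements of $S$. Let
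$\De$ be the product given by a reduced word for the longest element of $W$.
The following facts are from \cite{BS,De}.

\begin{enumerate}
\item[(A1)] $(A,\le)$ is a lattice. It is graded by the homomorphism $A\to\Z$
that sends each generator to $1$, and the elements covering $g$ are the $gs$,
$s\in S$.
\item[(A2)] The join of the elements covering $g$ is $g\De$, and the meet of
those covered by $g$ is $g\De^{-1}$. The map $g\mapsto g\De$ is a lattice
automorphism. For all $g,h$ we have $g\le h\De^m$ if $m$ is large.
\item[(A3)] The projection $A\to W$ maps $[1,\De]$ isomorphically onto $W$ with
its right weak order. The inverse map is given by reduced words.
\end{enumerate}
Left multiplications are of course also lattice automorphisms. We write $C_g$
for the image of the base chamber under $g\in A$, acting through $W$. If
$g\le h\le g\De$, then by (A3) the map $f\mapsto C_f$ is a bijection from
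$[g,h]$ to the set of chambers between $C_g$ and $C_h$. Maximal chains
correspond to minimal galleries.

Let $\be$ be a root that is positive on a chamber $C$ and defines one of its
walls. Let $x$ be a relatively interior point of the corresponding facet. The
path
$$t\mapsto x+\ep e^{i\pi t}\be,\qquad 0\le t\le1,$$
with $\ep>0$ small, runs in $M$ from $C$ to the adjacent chamber. We call it a
{\em half-turn}. Brieskorn's theorem \cite{Br}, see also \cite{De}, can be
stated in this way.

\begin{enumerate}
\item[(A4)] $A$ is the group of deck transformations of the universal cover of
$M/W$. The lifts of the chambers to this cover can be labeled bijectively by
the elements of $A$, with $g$ lying over $C_g$, so that $A$ acts on the labels
by left multiplication and the lifted half-turn through the wall of type $s$
leads from $g$ to $gs$.
\end{enumerate}

\subsection{Real forms}\label{s:forms}

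Let $\tau$ be an orthogonal transformation of $E$ that normalizes $W$ and
satisfies $\tau^2=1$. The main case is $\tau=1$. For $u\in W\tau$ put
$\kappa_u(z)=u\bar z$. All the maps $\kappa_u$ induce the same antiholomorphic
involution of $V/W\cong\C^n$. We call its fixed set $Z$ a {\em real form} of
$V/W$. The basic invariants can be chosen so that the involution conjugates
their values, and hence $Z\cong\R^n$.

The orbit of $z$ lies in $Z$ if and only if $u\bar z=z$ for some $u\in W\tau$.
Such an element $u$ permutes the mirrors through $z$, and it is unique up to a
factor from $W_z$.

\begin{ddef}\label{defX}
Let $\XX=\XX(W,\tau)$ be the set of those orbits $Wz\in Z$ for which
\begin{enumerate}
\item the mirrors through $z$ are pairwise orthogonal, and
\item each of them is mapped to itself by $u$, where $u\in W\tau$ and
$u\bar z=z$.
\end{enumerate}
Let $\XX_k\subseteq\XX$ be the part where $z$ lies on exactly $k$ mirrors. The
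connected components of the sets $\XX_k$ are the {\em strata} of $\XX$.
\end{ddef}

In view of (1), condition (2) does not depend on the choice of $u$.

\begin{ex}\label{braid}
Let the symmetric group permute the coordinates of $\R^d$, and let $\tau=1$.
Then $V/W$ is the space of complex monic polynomials of degree $d$, and $Z$
consists of the real ones. Condition (1) says that the polynomial has no zero
of multiplicity three or more. Condition (2) says that its double zeros are
real. Thus $\XX=\PP_d$.
\end{ex}

Here is what $\XX$ looks like near one of its points $Wz$. Let
$\pm\be_1,\dots,\pm\be_k$ be the roots that vanish at $z$, and let $L\subseteq E$
be their common kernel. The group $W_z$ changes the signs of the $\be_r$
independently. So, for each choice of signs, exactly one $u\in W\tau$ satisfies
\begin{equation}\label{signs}
u\bar z=z,\qquad u\be_r=\pm\be_r\quad(1\le r\le k).
\end{equation}
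It satisfies $u^2=1$, since $u^2$ lies in $W_z$ and fixes every $\be_r$. Choose
all signs positive, and let $L^\pm$ be the $(\pm1)$-eigenspaces of $u$ on $L$.

Near $Wz$ the space $V/W$ coincides with $V/W_z$. As coordinates we take the
orthogonal projection $z'$ to $L\oplus iL$ and the functions $\xi_r=\be_r^2$.
The involution is then $(z',\xi)\mapsto(u\overline{z'},\bar\xi)$. Hence $Z$ is
locally
\begin{equation}\label{chart}
(L^+\oplus iL^-)\times\R^k,
\end{equation}
with the mirrors given by $\xi_r=0$. At a nearby point of $Z$ the role of $u$ is
played by its product with the reflections in those $\be_r$ for which
$\xi_r<0$. So all nearby points of $Z$ belong to $\XX$.

We conclude that $\XX$ is open in $Z$. It is also connected. Indeed, a point of
$Z\setminus\XX$ lies on at least two mirrors, so $Z\setminus\XX$ is contained in
the set of real points of a complex variety of dimension at most $n-2$.

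\section{Sign vectors across the mirrors}

The universal cover of $M$ has no points above the mirrors, so it cannot by
itself accommodate $\XX$. We now add such points, and describe the enlarged
space in terms of the lattice $A$.

\subsection{Phases}\label{s:phases}

Let $\wh M$ be the space of pairs $(z,\om)$, where $z\in V$ is a point whose
mirrors are pairwise orthogonal and $\om=(\om_\be)_{\be\in\Phi}$ is a family of
complex numbers of modulus one such that
$$\om_{-\be}=-\om_\be,\qquad \be(z)=|\be(z)|\,\om_\be .$$
The {\em phase} $\om_\be$ is determined by $z$ unless $\be(z)=0$. Thus $\wh M$
is obtained by introducing polar coordinates around the mirrors. Above a
neighborhood of a point on $k$ mirrors it is an open subset of
$\C^{n-k}\times([0,\infty)\times S^1)^k$. So $\wh M$ is a topological manifold
with boundary, and its interior is $M$. Recall that such a manifold has the
homotopy type of its interior.

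The action of $W$ and the maps $\kappa_u$ extend continuously to $\wh M$. The
action of $W$ is free, because $W_z$ acts on the $k$ free phases by sign
changes. Let $N$ be the universal cover of $\wh M$. Then $N\to\wh M/W$ is a
covering with group $A$.

We use two kinds of flows. Multiplication of $z$ and of all phases by $e^{it}$
lifts to a flow $\rho^t$ on $N$. For a mirror $H=\ker\be$, let $N_H$ be the
closed set of points of $N$ above $H$. Multiplication of the two phases
$\om_{\pm\be}$ by $e^{i\pi t/2}$, with everything else kept fixed, lifts to a
flow $\eta_H^t$ on $N_H$. These flows preserve all the sets $N_H$, and they
commute wherever they are defined.

\subsection{Intervals}\label{s:intervals}

For chambers $C$ and $D$, let $U(C,D)$ be the open subset of $\wh M$ defined by
the following conditions on the roots $\be$ that are positive on $C$:
\begin{equation}\label{U}
\begin{cases}
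\Re\,\om_\be>0, & \text{if $\be$ is positive on $D$},\\
\om_\be\ne-i, & \text{if $\be$ is negative on $D$}.
\end{cases}
\end{equation}
For a point $x+iy\in M$ the first condition says that $\be(x)>0$, and the second
that $\be(x)=0$ implies $\be(y)>0$. Choose $c\in C$ and $c'\in D$. Moving first
$y$ linearly to $c-c'$, and then $x$ linearly to $c$, contracts $U(C,D)\cap M$.
Hence $U(C,D)$ is contractible.

The sets $U(C)=U(C,C)$ will be called {\em tubes}. They are disjoint. A point of
$\wh M$ with no purely imaginary phase lies in one of them, since its phases have
real parts of the same signs as those of nearby points of $M$. For $g\in A$ let
$U(g)\subseteq N$ be the lift of $U(C_g)$ that contains the lifted chamber $g$.

Suppose that $g\le h\le g\De$. Let $U(g,h)$ be the lift of $U(C_g,C_h)$ that
contains $U(g)$. By (\ref{U}), the set $U(C_g,C_h)$ contains the tubes of the
chambers between $C_g$ and $C_h$, and it meets no other tube. It also contains
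the half-turns along every minimal gallery from $C_g$ to $C_h$. Therefore (A4)
gives:
\begin{equation}\label{tubes}
U(f)\subseteq U(g,h)\ \text{ if } f\in[g,h],\qquad
U(f)\cap U(g,h)=\emptyset\ \text{ otherwise.}
\end{equation}

For $p\in N$ define $\la(p),\mu(p)\in A$ by requiring that
$$\rho^{-\ep}(p)\in U(\la(p)),\qquad \rho^{\ep}(p)\in U(\mu(p))$$
for all small $\ep>0$. If $X$ and $Y$ are the sign vectors of the real and
imaginary parts of the phases of $p$, then $C_{\la(p)}$ and $C_{\mu(p)}$ have
the sign vectors $X\circ Y$ and $X\circ(-Y)$. So $(\la(p),\mu(p))$ lifts the
complex sign vector (\ref{pair}), and it is now defined above the mirrors too.

\begin{lem}\label{interval}
For every $p\in N$ we have $\la(p)\le\mu(p)\le\la(p)\De$. If $g\le h\le g\De$,
then
$$p\in U(g,h)\quad\Longleftrightarrow\quad[\la(p),\mu(p)]\subseteq[g,h].$$
\end{lem}

\begin{proof}
Write $\la=\la(p)$ and $\mu=\mu(p)$. If $\be$ is positive on $C_\la$, then the
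argument of $\om_\be$ lies in $(-\pi/2,\pi/2]$. It equals $\pi/2$ exactly when
$\be$ is negative on $C_\mu$. So $p$ lies above $U(C_\la,C_\mu)$. The lift of
this set through $p$ is open, and hence meets both $U(\la)$ and $U(\mu)$. It is
therefore $U(\la,h')$, where $h'$ is the element of $[\la,\la\De]$ above
$C_\mu$, and (\ref{tubes}) gives $\mu=h'$. This proves the first claim and shows
that $p\in U(\la,\mu)$.

If $p\in U(g,h)$, then this open set meets $U(\la)$ and $U(\mu)$, and
(\ref{tubes}) applies. Conversely, let $g\le\la\le\mu\le h$. Then some minimal
gallery visits $C_g,C_\la,C_\mu,C_h$ in this order, and (\ref{U}) shows that
$U(C_\la,C_\mu)\subseteq U(C_g,C_h)$. The lifts $U(\la,\mu)$ and $U(g,h)$ both
contain $U(\la)$. Hence the first is contained in the second.
\end{proof}

\subsection{Braid reflections}\label{s:braidrefl}

A {\em braid reflection} is a conjugate in $A$ of one of the generators. It
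projects to a reflection in $W$, and so it has a mirror.

Let $p\in N_H$. The point $\eta_H^2(p)$ lies above the mirror image in $H$ of
the projection of $p$. Hence there is a unique $a_H(p)\in A$ such that
$$\eta_H^2(p)=a_H(p)\,p ,$$
and it projects to the reflection in $H$. Since $A$ acts by deck
transformations, the function $a_H$ is locally constant on $N_H$. In particular,
it is invariant under all our flows. Put
$$R(p)=\{a_H(p)\,:\,p\in N_H\}.$$

\begin{lem}\label{wall}
Let $p\in N_H$.
\begin{enumerate}
\item If $p\in U(f)$, then $H$ is a wall of $C_f$, and $a_H(p)=fs'f^{-1}$ where
$s'\in S$ is the type of this wall.
\item If $p\in U(g,h)$ and $H$ is the wall of type $s$ of $C_g$, then
$a_H(p)=gsg^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We are free to move $p$ within $U(f)\cap N_H$. After a small move, $p$ lies
above a point $x+iy$ such that $H$ is the only mirror containing $x$. Since $x$
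is in the closure of $C_f$, it follows that $H$ is a wall of $C_f$. Let $\be$ be
its root that is positive on $C_f$. Now move $y$ to $0$ and $\om_\be$ to $1$.
The path $\eta_H^t(p)$, $0\le t\le2$, is then the limit of a lifted half-turn as
$\ep\to0$. By (A4) it ends in $U(fs')$. Thus $a_H(p)f=fs'$.

(2) Applying $\rho^\ep$ we may assume that $p\in U(f)$ for some $f\in[g,h]$. Put
$v=g^{-1}f\in[1,\De]$. By part (1) we must show that $sv=vs'$ in $A$. This
relation holds in $W$, since $gsg^{-1}$ and $fs'f^{-1}$ both project to the
reflection in $H$. If multiplication by $s$ increases the length of $v$ in $W$,
then both sides are given by reduced words, and they agree by (A3). Otherwise
$v=sv'=v's'$, where $v'\in[1,\De]$ has the same image in $W$ as $sv$. Then
$sv=sv's'=vs'$.
\end{proof}

In particular, $R(p)$ consists of braid reflections. They commute, since the
flows $\eta_H$ do. We call a set of pairwise commuting braid reflections a
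{\em commuting set}. For such a set $B$ let
$$\Om_B=\{g\in A\,:\,g\le ag\text{ for all }a\in B\}
      =\{g\in A\,:\,g^{-1}Bg\subseteq S\}.$$
The two descriptions agree because a braid reflection has degree one.

\begin{prop}\label{commuting}
For every commuting set $B$, the set $\Om_B$ is a nonempty sublattice of $A$,
and $\Om_B\De=\Om_B$. The mirrors of the elements of $B$ are distinct and
pairwise orthogonal, and they are walls of $C_g$ for every $g\in\Om_B$.
\end{prop}

See Appendix \ref{a:commuting} for the proof.

\section{Asphericity}

We now bring in complex conjugation. The strata are treated one at a time, and
are then assembled.

\subsection{Real strata}\label{s:strata}

The lifts to $N$ of the maps $\kappa_u$, $u\in W\tau$, form together with $A$ a
group in which $A$ has index two. This group acts properly discontinuously. Let
$\II$ be the set of those lifts of the $\kappa_u$ that have order two. Since $A$
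acts freely, a point of $N$ is fixed by at most one lift of a map $\kappa_u$,
and this lift belongs to $\II$. On the set of points that are fixed by some
lift, the lift is a locally constant function of the point.

Let $\iota\in\II$ be a lift of $\kappa_u$. Then $u^2=1$. Since $\kappa_u$
conjugates phases, we have $\iota\rho^t=\rho^{-t}\iota$ and
$\iota\,\eta_H^t=\eta_{uH}^{-t}\,\iota$. Consequently
\begin{equation}\label{invert}
a_{uH}(\iota p)=\iota\,a_H(p)^{-1}\iota\qquad\text{for }p\in N_H.
\end{equation}
Let $R_\iota$ be the set of braid reflections $a$ such that
$\iota a\iota=a^{-1}$. If $a\in R_\iota$ has the mirror $\ker\be$, then
$u\be=\pm\be$. We split $R_\iota=R_\iota^+\cup R_\iota^-$ according to this sign.

The involution $\iota$ permutes the lifted tubes. So it defines an involution
$j$ of the set $A$, by $\iota U(g)=U(jg)$, and $C_{jg}=uC_g$. The map $\kappa_u$
sends a half-turn to a half-turn traversed backwards. Hence $j$ reverses the
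order of $A$, by (A1) and (A4). It follows from (A2) that
$j(g\De)=(jg)\De^{-1}$. Furthermore,
\begin{equation}\label{flip}
\la(\iota p)=j\mu(p),\qquad\mu(\iota p)=j\la(p).
\end{equation}
If $a\in R_\iota$, then $j(ag)=a^{-1}(jg)$. So $g\le ag$ implies
$jg\le a(jg)$, and $j$ preserves $\Om_B$ for every commuting set
$B\subseteq R_\iota$.

\begin{thm}\label{strata}
Let $\iota\in\II$, and let $B\subseteq R_\iota$ be a commuting set. Then
$$F^\circ(\iota,B)=\{p\in N\,:\,\iota p=p,\ R(p)=B\}$$
is contractible.
\end{thm}

\begin{proof}
Write $F^\circ$ for this set. We compare it with the poset
$$Q=\{h\in\Om_B\,:\,jh\le h\le(jh)\De\},$$
which is the poset of symmetric intervals $[jh,h]$ ordered by inclusion. By
Proposition \ref{commuting} and (A2), Theorem \ref{lattice} of the Appendix
applies to the lattice $\Om_B$ and its automorphism $g\mapsto g\De$. So $Q$ is
contractible.

Let $p\in F^\circ$. Lemma \ref{wall}(1), applied to $\rho^\ep(p)$, shows that
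$\mu(p)\in\Om_B$. By (\ref{flip}) we have $\la(p)=j\mu(p)$. Lemma
\ref{interval} now shows that $\mu$ maps $F^\circ$ to $Q$, and that for
$h\in Q$ the inverse image of $Q_{\le h}$ is the relatively open set
$$G=F^\circ\cap U(jh,h).$$
We claim that $G$ is a contractible manifold. Granting this, $F^\circ$ is a
manifold, and by (T1) of Appendix \ref{a:tools} it is weakly equivalent to $Q$.
The theorem follows.

Put $g=jh$, $C=C_g$ and $D=C_h=uC$. Let $T$ be the set of mirrors of the elements
of $B$. They are pairwise orthogonal walls of both $C$ and $D$, and each is
preserved by $u$. The set $U(g,h)$ is invariant under $\iota$, by Lemma
\ref{interval} and (\ref{flip}), and it projects homeomorphically onto $U(C,D)$.
Since $g\in\Om_B$, Lemma \ref{wall}(2) shows that a point $p\in U(g,h)$ above $z$
satisfies $R(p)=B$ if and only if the mirrors through $z$ are exactly those in
$T$. Hence $G$ is homeomorphic to the set of points $(z,\om)\in U(C,D)$ that are
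fixed by $\kappa_u$ and lie on exactly the mirrors in $T$.

For such a point the free phases are determined. Namely, let $\be$ be positive
on $C$, with $\ker\be\in T$. If $u\be=\be$, then $\be$ is positive on $D$.
Being fixed by $\kappa_u$ means for this phase that $\om_\be=\pm1$, and
(\ref{U}) selects $\om_\be=1$. If $u\be=-\be$, then $\be$ is negative on $D$.
Being fixed means that $\om_\be=\pm i$, and (\ref{U}) selects $\om_\be=i$.

Let $L\subseteq E$ be the intersection of the mirrors in $T$, and let $L^\pm$ be
the eigenspaces of $u$ on $L$. We have identified $G$ with the open set of pairs
$(x,y)\in L^+\times L^-$ such that, for every root $\ga$ that is positive on $C$
and has $\ker\ga\notin T$,
$$\begin{cases}
\ga(x)>0, & \text{if $\ga$ is positive on $D$},\\
\ga(x)\ne0\ \text{ or }\ \ga(y)>0, & \text{if $\ga$ is negative on $D$}.
\end{cases}$$
Choose $c$ in the relative interior of the face $\overline C\cap L$ of $C$. The
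stabilizer of $c$ is generated by the reflections in the orthogonal walls in
$T$, so $c$ lies on no other mirror. The same holds for
$uc\in\overline D\cap L$. Put
$$x_0=c+uc\in L^+,\qquad y_0=c-uc\in L^-.$$
Then $\ga(x_0)>0$ in the first case above, and $\ga(y_0)>0$ in the second.
Moving first $y$ linearly to $y_0$, and then $x$ linearly to $x_0$, contracts
$G$ to its point $(x_0,y_0)$.
\end{proof}

\subsection{The cube complex}\label{s:cubes}

Let $B\subseteq R_\iota$ be a commuting set and $a\in B$. Then $a\iota$ and
$a^{-1}\iota$ belong to $\II$, and they invert all elements of $B$. Passing from
$\iota$ to either of them multiplies $u$ by the reflection in the mirror of $a$.
By Proposition \ref{commuting}, this changes the sign of $a$ and preserves the
signs of the other elements of $B$. The following definition therefore makes
sense.

\begin{ddef}
The complex $K$ has one cube $[0,1]^B$ for each pair $(\iota,B)$, where
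$\iota\in\II$ and $B\subseteq R_\iota^+$ is a commuting set. For $a\in B$, the
facet $t_a=0$ of this cube is identified with the cube
$(\iota,B\setminus\{a\})$, and the facet $t_a=1$ with the cube
$(a\iota,B\setminus\{a\})$.
\end{ddef}

The identifications are consistent, since the elements of $B$ commute. The
vertex set of $K$ is $\II$, and $\dim K\le n$. The group $A$ acts on $K$ by
conjugation.

\begin{prop}\label{flag}
The link in $K$ of a vertex $\iota$ is the simplicial complex of commuting
subsets of $R_\iota$. Every component of $K$ is a $K(\pi,1)$ whose universal
cover is {\rm CAT(0)}.
\end{prop}

\begin{proof}
A corner of the cube $(\iota_0,B)$ is given by the set $B'\subseteq B$ of
coordinates equal to $1$. It lies at the vertex
$\iota=(\prod_{a\in B'}a)\iota_0$. Then $B\subseteq R_\iota$ and
$B'=B\cap R_\iota^-$. Conversely, given $\iota$ and a commuting set
$B\subseteq R_\iota$, these formulas determine a unique cube and a unique corner
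of it at $\iota$. The faces through this corner correspond to the subsets of
$B$. This proves the first claim.

Commuting is a condition on pairs, so the links are flag complexes. Now apply
Gromov's criterion (T3).
\end{proof}

\subsection{Gluing the strata}\label{s:gluing}

A path in $\XX$ crosses a mirror when one of the coordinates $\xi=\be^2$ in
(\ref{chart}) changes sign. In $\wh M/W$ we let the phase of $\xi$ make this
change through the upper half of the circle. Thus we define
$$\wh\XX=\{W(z,\om)\in\wh M/W\,:\,Wz\in\XX,\ \ \Im(\om_\be^2)\ge0
\text{ whenever }\be(z)=0\}.$$
Above the chart (\ref{chart}), this space is
\begin{equation}\label{chart2}
(L^+\oplus iL^-)\times\Ga^k .
\end{equation}
Here $\Ga\subseteq[0,\infty)\times S^1$ consists of the two closed rays
$[0,\infty)\times\{\pm1\}$ and the open upper half of the circle
$\{0\}\times S^1$, which joins them. So $\Ga$ is homeomorphic to a line, and the
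projection $\Ga\to\R$ collapses an interval to a point. Small boxes centered at
the points of $\XX$ therefore have contractible inverse images in $\wh\XX$. By
(T1),
\begin{equation}\label{thick}
\wh\XX\to\XX\ \text{ is a weak homotopy equivalence.}
\end{equation}

Let $\wt\XX\subseteq N$ be the inverse image of $\wh\XX$. It is a covering space
of $\wh\XX$ with group $A$, not necessarily connected.

\begin{prop}\label{glue}
There is an $A$-equivariant map $\wt\XX\to K$ which is a homotopy equivalence.
\end{prop}

\begin{proof}
For a cube $\sigma=(\iota,B)$ of $K$ put
$$F_\sigma=\{p\in\wt\XX\,:\,\iota p=p,\ R(p)\supseteq B\}.$$
At a point of $F_\sigma$ each vanishing root satisfies $u\be=\pm\be$, and then
$\om_\be^2=\pm1$ with the same sign. In the chart (\ref{chart2}) around such a
point, $F_\sigma$ is obtained by replacing each factor $\Ga$ that belongs to $B$
by the endpoint of its positive ray, and each other factor by one of its closed
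rays. So $F_\sigma$ is a manifold with boundary. Its interior is
$F^\circ(\iota,B)$, all of whose points lie in $\wt\XX$ because
$B\subseteq R_\iota^+$. By Theorem \ref{strata}, $F_\sigma$ is contractible.

Write $\eta_a$ for the flow that belongs to the mirror of $a$, and define
$$\psi_\sigma:F_\sigma\times[0,1]^B\to\wt\XX,\qquad
\psi_\sigma(p,t)=\Bigl(\prod_{a\in B}\eta_a^{t_a}\Bigr)(p).$$
At the image point, the root of $a$ has squared phase $e^{i\pi t_a}$. We check
three properties.
\smallskip

(a) {\em Every $q\in\wt\XX$ equals $\psi_\sigma(p,t)$ for exactly one triple
$(\sigma,p,t)$ with $t$ in the open cube.} The set $B$ must consist of those
$a\in R(q)$ whose squared phase is not real. These phases determine $t$, and
hence $p$. All vanishing roots have $\om_\be^2=\pm1$ at $p$. By (\ref{signs})
there is an element $u$ with $u\bar z=z$ and $u\be=\om_\be^2\be$ for all these
roots. Then $\kappa_u$ fixes the projection of $p$, so $p$ is fixed by a unique
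$\iota\in\II$. Finally, $B\subseteq R_\iota^+$ by (\ref{invert}).
\smallskip

(b) {\em The maps $\psi_\sigma$ respect the identifications that define $K$.}
For the facet $t_a=0$ we have
$F_\sigma\subseteq F_{(\iota,B\setminus\{a\})}$. For the facet $t_a=1$, let
$p\in F_\sigma$. Since $a$ acts as $\eta_a^2$ on the $\eta_a$-orbit of $p$,
$$a\iota\,\eta_a^1(p)=a\,\eta_a^{-1}(p)=\eta_a^1(p).$$
So $\eta_a^1$ maps $F_\sigma$ into $F_{(a\iota,B\setminus\{a\})}$.
\smallskip

(c) {\em The maps $\psi_\sigma$ are closed embeddings, and their images form a
locally finite family.} The set of points $q\in\wt\XX$ with $R(q)\supseteq B$ is
closed. On this set the numbers $t_a\in[0,1]$ given by the squared phases depend
continuously on $q$, and so does $p=(\prod_a\eta_a^{-t_a})(q)$. The image of
$\psi_\sigma$ is defined by the closed condition $\iota p=p$. This gives the
first claim.

For the second, take a small box in $\wt\XX$ on which (\ref{chart2}) provides
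coordinates. Dividing each factor $\Ga$ into its three parts cuts the box into
at most $3^k$ connected blocks. The cube given by (a) is constant on each block,
since the functions $a_H$ and the involution fixing $p$ are locally constant.
An open set that meets the image of $\psi_\sigma$ also meets the image of
$F_\sigma\times(0,1)^B$. So the box meets only finitely many images.
\smallskip

Let $Y_m$ be the union of the images of the $\psi_\sigma$ with
$\dim\sigma\le m$. By (a)--(c), the space $Y_m$ is obtained from $Y_{m-1}$ by
attaching the spaces $F_\sigma\times[0,1]^B$, $|B|=m$, along
$F_\sigma\times\partial[0,1]^B$. The rule $\psi_\sigma(p,t)\mapsto t$ defines
compatible equivariant maps from $Y_m$ to the $m$-skeleton of $K$. Since every
$F_\sigma$ is contractible, the gluing lemma for adjunction spaces shows by
induction on $m$ that these maps are homotopy equivalences. Take $m=n$.
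\end{proof}

By Propositions \ref{flag} and \ref{glue}, the homotopy groups $\pi_r$,
$r\ge2$, vanish for every component of $\wt\XX$. They then vanish for $\wh\XX$,
which it covers, and by (\ref{thick}) for $\XX$. We saw in Section
\ref{s:forms} that $\XX$ is a connected manifold. Together with Example
\ref{braid}, this proves our main result.

\begin{thm}\label{main}
Let $W$ be a finite reflection group of a Euclidean space, and let $\tau$ be an
orthogonal transformation that normalizes $W$ and satisfies $\tau^2=1$. Then
$\XX(W,\tau)$ is a $K(\pi,1)$ space. In particular, the complement $\PP_d$ of the
essential ramification set is a $K(\pi,1)$ space for every $d$.
\end{thm}

\subsection{Groups and polynomials}\label{s:groups}

The proof also gives information about the fundamental group.

\begin{cor}\label{group}
Let $\pi=\pi_1(\XX)$.
\begin{enumerate}
\item Every stratum of $\XX$ is a $K(\pi,1)$ space, and its fundamental group
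injects into $\pi$.
\item The group $\pi$ is torsion-free. It acts on a {\rm CAT(0)} cube complex
with one orbit of $k$-cubes for each component of $\XX_k$. The stabilizer of a
cube is isomorphic to the fundamental group of the corresponding stratum.
\end{enumerate}
\end{cor}

\begin{proof}
Embed $\XX_k$ in $\wh\XX$ by setting $\om_\be^2=1$ for the vanishing roots. Its
inverse image in $\wt\XX$ is the disjoint union of the sets $F^\circ(\iota,B)$,
taken over the $k$-cubes of $K$. These sets are relatively open and
contractible. This gives (1). It also shows that the $A$-orbits of $k$-cubes
correspond to the components of $\XX_k$, and that the stabilizers in $A$ are the
fundamental groups of these components.

Let $K_0$ be a component of $K$. By Proposition \ref{glue}, the cubes of its
universal cover correspond to the lifts of the contractible sets
$\psi_\sigma(F_\sigma\times[0,1]^B)$, $\sigma\in K_0$, to the universal cover of
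$\wh\XX$. The group $\pi$ permutes these lifts, and thereby acts on the universal
cover of $K_0$ with the stated orbits and stabilizers. Finally, a group with a
finite-dimensional $K(\pi,1)$ space has no torsion.
\end{proof}

For $\PP_d$ everything is explicit. A stratum is given by the word in the letters
$1$ and $2$ that lists the multiplicities of the real zeros from left to right.
If the letters add up to $d-2m$, then the stratum is the product of an open cell
and the space of $m$-element subsets of the upper half-plane. Its fundamental
group is the braid group on $m$ strands. Its cube has one dimension for each
letter $2$.

So $\pi_1(\PP_d)$ acts cocompactly on a CAT(0) cube complex of dimension
$\lfloor d/2\rfloor$, and it contains the braid group on $\lfloor d/2\rfloor$
strands. In particular, for $d\ge6$ it contains $\Z^2$, and $\PP_d$ does not have
the homotopy type of a graph.

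\begin{ex}
For $d=4$ there are eight strata.
$$\begin{array}{c|c|c|c}
\text{real multiplicities} & \text{conjugate pairs} & \text{cube} &
\text{stabilizer}\\ \hline
1111 & 0 & \text{vertex} & 1\\
11 & 1 & \text{vertex} & 1\\
\text{none} & 2 & \text{vertex} & \Z\\
211,\ 121,\ 112 & 0 & \text{edges} & 1\\
2 & 1 & \text{edge} & 1\\
22 & 0 & \text{square} & 1
\end{array}$$
The edges $121$ and $2$ form a spanning tree of the quotient complex. The
fundamental group is generated by the two other edges and the group $\Z$. The
square gives one relation, in which the edge $211$ occurs exactly once. So
$\pi_1(\PP_4)$ is free of rank two, and $\PP_4$ has the homotopy type of a wedge
of two circles.
\end{ex}

The open strata give a family of real subspace arrangements, with members of
codimension one and two, that share the property of Khovanov's arrangements.

\begin{cor}
Let $u$ be an orthogonal involution of $E$ that normalizes $W$. Then every
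component of $E\setminus\bigcup_H(H\cap uH)$, where $H$ runs over the mirrors of
$W$, is a $K(\pi,1)$ space.
\end{cor}

\begin{proof}
Take $\tau=u$. Write a vector of $E$ as $x+y$, with $ux=x$ and $uy=-y$. The map
$x+y\mapsto x+iy$ identifies the given space with the fixed set of $\kappa_u$ in
$M$. The inverse image of this fixed set in $N$ is the disjoint union of the
relatively open and contractible sets $F^\circ(\iota,\emptyset)$, where
$\iota\in\II$ lifts $\kappa_u$.
\end{proof}

\begin{rem}
Looijenga \cite{Lo} identifies the base of the versal deformation of a real
simple singularity, together with its discriminant, with a real form of $V/W$
for a group of type $A$, $D$ or $E$. Under this identification $\XX$ is the set
of real parameters for which all singular points of the complex fiber are real
and nondegenerate. So Theorem \ref{main} also covers the analogue of Vassiliev's
question for the simple singularities. The question itself is the case of $x^d$.
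\end{rem}

\section{Appendix}

\subsection{Topological tools}\label{a:tools}

We have relied on the following results.

\begin{enumerate}
\item[(T1)] (McCord \cite{Mc}.) A continuous map is a weak homotopy equivalence if
its target has a basis of contractible open sets with contractible inverse
images. In particular, let $\mu$ be a map from a space $Y$ to a poset $Q$ such
that every $\mu^{-1}(Q_{\le h})$ is open and contractible. Then $Y$ has the weak
homotopy type of the order complex of $Q$. (For this, give $Q$ the topology whose
open sets are the order ideals.)
\item[(T2)] (Quillen \cite[\S1]{Qu}.) An inclusion of posets $P\subseteq Q$ is a
homotopy equivalence if $P\cap Q_{\le g}$ is contractible for all $g\in Q$. A
subposet $P$ of a lattice is contractible if it has an element $r$ such that
$h\vee r\in P$ for all $h\in P$.
\item[(T3)] (Gromov; see \cite[II.4.1 and II.5.20]{BH}.) If all vertex links of a
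connected finite-dimensional cube complex are flag simplicial complexes, then its
universal cover is CAT(0), and hence contractible.
\end{enumerate}

\subsection{Lattices with an involution}\label{a:lattice}

The next theorem is the combinatorial reason for the contractibility of the
lifted strata.

\begin{thm}\label{lattice}
Let $\Om$ be a nonempty lattice, $\phi$ an automorphism of $\Om$, and $j$ an
order-reversing involution of $\Om$. Suppose that
\begin{enumerate}
\item $g\le\phi g$ for all $g$,
\item for all $g,h$ there is an $m\ge1$ such that $g\le\phi^mh$,
\item $j\phi=\phi^{-1}j$.
\end{enumerate}
Then the poset $\{g\in\Om\,:\,jg\le g\le\phi jg\}$ is contractible.
\end{thm}

\begin{proof}
Put $Q_m=\{g\,:\,jg\le g\le\phi^mjg\}$. By (1) and (2) these posets increase with
$m$, and their union is $\{g\,:\,jg\le g\}$. The union contains $g\vee jg$ for
every $g$, and it is closed upwards. So it is contractible by (T2). It therefore
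suffices to show that $Q_{m-1}\subseteq Q_m$ is a homotopy equivalence for every
$m\ge2$.

Put $k=\phi^{m-1}j$. By (3) this is an order-reversing involution, and
$Q_{m-1}=\{h\,:\,jh\le h\le kh\}$. Fix $g\in Q_m$, and let
$$P=\{h\in Q_{m-1}\,:\,h\le g\},\qquad r=g\wedge kg .$$

We first show that $r\in P$. Clearly $r\le g\le g\vee kg=kr$. Moreover
$jr=jg\vee\phi^{1-m}g$, and we have
$$jg\le g,\qquad jg\le kg,\qquad\phi^{1-m}g\le g,\qquad
\phi^{1-m}g\le\phi jg\le kg .$$
The last step uses $m\ge2$. Hence $jr\le r$.

Now let $h\in P$. Then $h\vee r\le g$ and $j(h\vee r)\le jh\le h\vee r$. From
$h\le g\le kr$ we get $r\le kh$. Together with $h\le kh$ and $r\le kr$ this gives
$$h\vee r\le kh\wedge kr=k(h\vee r).$$
So $h\vee r\in P$. Thus $P$ is contractible, and (T2) completes the proof.
\end{proof}

\subsection{Commuting braid reflections}\label{a:commuting}

It remains to prove Proposition \ref{commuting}. Simultaneous standardization of
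parabolic subgroups is studied in much greater generality by Cumplido, Gebhardt,
Gonz\'alez-Meneses and Wiest \cite{CGGW}. The case needed here has a short direct
proof.

\begin{proof}
Left multiplication by $a$ is a lattice automorphism that commutes with right
multiplication by $\De$. Hence $\Om_B$ is a sublattice and $\Om_B\De=\Om_B$.

We show by induction that $\Om_B$ is nonempty for finite $B$, starting from
$\Om_\emptyset=A$. Let $B=B'\cup\{a\}$ and $g\in\Om_{B'}$. Since $a$ commutes
with the elements of $B'$, the sublattice $\Om_{B'}$ contains all $a^mg$. It
therefore contains the decreasing sequence
$$g_m=g\wedge ag\wedge\dots\wedge a^mg .$$
Since $a$ is conjugate to a generator, there is an element $f$ with $f\le af$.
After multiplying $f$ on the right by a power of $\De$ we may assume that
$f\le g$. Then $f\le a^mf\le a^mg$ for all $m\ge0$. So the sequence $(g_m)$ is
bounded below, and since $A$ is graded we have $g_{m+1}=g_m$ for some $m$. For
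this $m$,
$$g_m=g_{m+1}=g\wedge ag_m\le ag_m ,$$
so $g_m\in\Om_B$.

If $g\in\Om_B$, then $g^{-1}Bg$ is a set of distinct commuting generators. In
particular $|B|\le n$, which shows that there are no infinite commuting sets.
These generators correspond to distinct and pairwise orthogonal walls of the base
chamber. Applying $g$ gives the statement about the mirrors of $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} D. Allcock, J. A. Carlson and D. Toledo, Hyperbolic geometry and
moduli of real cubic surfaces, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 43}
(2010), 69--115.

\bibitem{Ar} V. I. Arnold, Spaces of functions with moderate singularities,
{\em Funct. Anal. Appl.} {\bf 23} (1989), 169--177.

\bibitem{Be} M. Bestvina, Non-positively curved aspects of Artin groups of finite
type, {\em Geom. Topol.} {\bf 3} (1999), 269--302.

\bibitem{Bj} A. Bj\"orner, Random walks, arrangements, cell complexes, greedoids,
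and self-organizing libraries, in {\em Building Bridges}, Bolyai Soc. Math. Stud.
19, Springer, 2008, 165--203; arXiv:0805.0083.

\bibitem{BZ} A. Bj\"orner and G. M. Ziegler, Combinatorial stratification of
complex arrangements, {\em J. Amer. Math. Soc.} {\bf 5} (1992), 105--149.

\bibitem{BH} M. R. Bridson and A. Haefliger, {\em Metric Spaces of Non-Positive
Curvature}, Springer, 1999.

\bibitem{Br} E. Brieskorn, Die Fundamentalgruppe des Raumes der regul\"aren Orbits
einer endlichen komplexen Spiegelungsgruppe, {\em Invent. Math.} {\bf 12} (1971),
57--61.

\bibitem{BS} E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen,
{\em Invent. Math.} {\bf 17} (1972), 245--271.

\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest, On
parabolic subgroups of Artin--Tits groups of spherical type, {\em Adv. Math.}
{\bf 352} (2019), 572--610.

\bibitem{DJS} M. Davis, T. Januszkiewicz and R. Scott, Nonpositive curvature of
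blow-ups, {\em Selecta Math.} {\bf 4} (1998), 491--547.

\bibitem{De} P. Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es,
{\em Invent. Math.} {\bf 17} (1972), 273--302.

\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, {\em Math. Scand.}
{\bf 10} (1962), 111--118.

\bibitem{HH} T. Haettel and J. Huang, Lattices, Garside structures and weakly
modular graphs, {\em J. Algebra} {\bf 656} (2024).

\bibitem{KSW} G. Katz, B. Shapiro and V. Welker, Real polynomials with constrained
real divisors. I. Fundamental groups, arXiv:1908.07941.

\bibitem{Kh} M. Khovanov, Real $K(\pi,1)$ arrangements from finite root systems,
{\em Math. Res. Lett.} {\bf 3} (1996), 261--274.

\bibitem{Lo} E. Looijenga, The discriminant of a real simple singularity,
{\em Compositio Math.} {\bf 37} (1978), 51--62.

\bibitem{Mc} M. C. McCord, Singular homology groups and homotopy groups of finite
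topological spaces, {\em Duke Math. J.} {\bf 33} (1966), 465--474.

\bibitem{Pa} L. Paris, Universal cover of Salvetti's complex and topology of
simplicial arrangements of hyperplanes, {\em Trans. Amer. Math. Soc.} {\bf 340}
(1993), 149--178.

\bibitem{Qu} D. Quillen, Homotopy properties of the poset of nontrivial
$p$-subgroups of a group, {\em Adv. Math.} {\bf 28} (1978), 101--128.

\bibitem{Sa} M. Salvetti, Topology of the complement of real hyperplanes in
$\C^N$, {\em Invent. Math.} {\bf 88} (1987), 603--618.

\bibitem{Va1} V. A. Vassiliev, On topological invariants of real algebraic
functions, {\em Funct. Anal. Appl.} {\bf 45} (2011), 163--172.

\bibitem{Va2} V. A. Vassiliev, A few problems on monodromy and discriminants,
{\em Arnold Math. J.} {\bf 1} (2015), 201--209; arXiv:1504.01997.

\end{thebibliography}

\end{document}
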